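\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
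\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ari}{\operatorname{ar}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\wCat}{\mathbf{wCat}}
\newcommand{\nqcat}{n\text{-}\mathbf{qCat}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Recognising coherent cellular nerves up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell proved that a $2$-quasi-category is equivalent to the coherent nerve of a bicategory if and only if it is $2$-truncated. We prove a recognition theorem which holds up to isomorphism, in every dimension, and with or without truncation. We extend the coherent nerve to Batanin--Leinster weak higher categories, and show that every $n$-quasi-category becomes isomorphic to such a nerve after multiplication by the nerve of a contractible groupoid. Hence the ordinary category of $n$-quasi-categories is the idempotent completion of the category of weak $(\omega,n)$-categories and normal homomorphisms. For weak $(m,n)$-categories, the idempotent completion is an explicit reflective exponential ideal in the category of $n$-quasi-categories.

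The completion is unnecessary for bicategories, and is necessary for every $m\geq3$. We also show that no composition law compatible with cells and with strict functors makes the classical trihomomorphisms into a category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grothendieck's nerve identifies categories with a class of quasi-categories, and does so up to isomorphism. In \cite{Cam}, Campbell established a two-dimensional counterpart for Ara's $2$-quasi-categories \cite{Ara}. He showed that Leinster's coherent nerve \cite[Definition J]{Lei1} is a fully faithful functor
\[
N\colon\Bicat\lra 2\text{-}\mathbf{qCat}
\]
on the category of bicategories and normal pseudofunctors, that it has a left adjoint $\Ho$, and that a $2$-quasi-category is \emph{equivalent} to a nerve exactly when it is $2$-truncated. From this he obtained a Quillen equivalence with Lack's model structure for bicategories \cite{Lack}.

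Some of these statements compare homotopy theories. Others compare ordinary categories, and these cannot be read off from an equivalence of homotopy theories. This paper is about statements of the second kind. We ask which $n$-quasi-categories are \emph{isomorphic} to nerves of algebraic higher categories, and what becomes of the reflection $\Ho$ in higher dimensions.

Throughout, $n\geq1$ is an integer and $n\leq m\leq\omega$. A \emph{weak $(m,n)$-category} is an $m$-dimensional algebra for a free contractible globular operad, such as Leinster's \cite{Bat,Lei2}, whose cells above dimension $n$ are weakly invertible (Definition \ref{weakdef}). We construct a coherent nerve $N$ from these algebras to $\Theta_n$-sets which extends Leinster's nerve of bicategories. We call an $n$-quasi-category \emph{$m$-reduced} if elements of degree $m$ which are homotopic relative to their boundary are equal, and elements of degree $>m$ are determined by their boundary. For $m=\omega$ this is no condition.

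\begin{theorema}
The coherent nerve of a weak $(m,n)$-category is an $m$-reduced $n$-quasi-category.
\end{theorema}

The nerve has a left adjoint $\tau$. For bicategories, $\tau N$ is the normal pseudofunctor classifier \cite[\S5]{Cam}. We therefore define a \emph{normal homomorphism} from $A$ to $B$ to be a strict morphism $\tau NA\to B$, and write $\wCat_{m,n}$ for the resulting category of weak $(m,n)$-categories. The nerve is fully faithful on this category by definition. Our main theorem concerns its image.

\begin{theoremb}
For a $\Theta_n$-set $X$, the following are equivalent.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $X$ is an $m$-reduced $n$-quasi-category.
\item There is an isomorphism $X\times NE\cong NA$, where $A$ is a weak $(m,n)$-category and $E$ is a contractible strict $m$-groupoid.
\item $X$ is a retract of the coherent nerve of a weak $(m,n)$-category.
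\end{enumerate}
Hence the idempotent completion of $\wCat_{m,n}$ is equivalent, as an ordinary category, to the category of $m$-reduced $n$-quasi-categories. The latter is a reflective exponential ideal in $\nqcat$, and is all of $\nqcat$ when $m=\omega$.
\end{theoremb}

In particular, every $2$-quasi-category, truncated or not, is a direct factor of a coherent nerve. One would like to dispense with the factor $E$, and to use the classical weak functors as morphisms. Our last main theorem shows that neither is possible from dimension three on.

\begin{theoremc}
\leavevmode
\begin{enumerate}[font=\normalfont]
\item Every $2$-reduced $2$-quasi-category is isomorphic to the nerve of a bicategory. For each $m\geq3$, there is an $m$-reduced $n$-quasi-category which has just one globular cell in each dimension, is not terminal, and is not isomorphic to the nerve of a weak $(m,n)$-category.
\item If the unit of a replete reflective subcategory of $\nqcat$ is an equivalence at every $m$-truncated object, then the subcategory contains every $m$-reduced $n$-quasi-category.
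\item The trihomomorphisms between finite strict $3$-categories, normal or not, are not the morphisms of any category in which composition is the usual one on cells and precomposition with strict functors is restriction.
\end{enumerate}
\end{theoremc}

Parts (1) and (2) show that no other choice of nerve avoids the idempotent completion; see Remark \ref{nogo}. The usual composition of trihomomorphisms is known not to be associative \cite{GG}, and part (3) says that it cannot be corrected.

Two results underlie these theorems. One computes the space of fillers of an arbitrary boundary in a Segal $\Theta_n$-space (Proposition \ref{fillers}). The other associates to a weak $(\omega,n)$-category an $(\infty,n)$-category which it covers (Theorem \ref{completion}). They also yield Campbell's Quillen equivalence, and his comparison of the strict and coherent nerves, in every finite dimension (\S\ref{quillensec}).

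For $n=1$, the $m$-reduced quasi-categories and their reflection are due to Joyal and Lurie \cite[\S2.3.4]{HTT}. For $m=n=2$, the closest results are the recognition theorems of Lack and Paoli \cite{LP} and of Watson \cite{Wat}, of which the first sentence of Theorem C is a variant, and Campbell's observation that bicategories are retracts of $2$-categories \cite{Cam,Cam2}. Truncated $n$-quasi-categories were studied up to equivalence by Brittes \cite{Bri}. The use of a comonad to define homomorphisms is Garner's idea \cite{Gar}, although his comonad is not ours. A proof of the homotopy hypothesis for Grothendieck's globular $\infty$-groupoids is given in the recent preprint \cite{OAI}; we do not use it.

The paper is organised as follows. In \S\ref{thetasec} we recall the theory of $\Theta_n$-spaces and compute spaces of fillers. In \S\ref{redsec} we study reduced $n$-quasi-categories. In \S\S\ref{compsec}--\ref{freesec} we compare algebras for globular operads with $(\infty,n)$-categories. We construct the nerve and prove Theorem A in \S\ref{nervesec}, and we prove Theorem B in \S\ref{recsec}. The three parts of Theorem C are Theorems \ref{sharp}, \ref{smallest}, and \ref{trihom}.

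\section{Joyal's category $\Theta_n$ and $n$-quasi-categories}\label{thetasec}

We use the language of $\infty$-categories \cite{HTT}. Sets are regarded as discrete spaces, and a map of spaces is \emph{surjective} if it is so on components.

\subsection{Globular spaces}
Let $r\leq\omega$. An \emph{$r$-globular space} $X$ is a presheaf of spaces on the globes $D_j$ of dimension at most $r$. We write $X_j$ for its space of $j$-cells and $X(\partial D_j)$ for its space of parallel pairs of $(j-1)$-cells, which is a point if $j=0$. A map $X\to Y$ is \emph{surjective} (resp.\ \emph{cartesian}) \emph{in dimension $j$} if
\[
X_j\lra X(\partial D_j)\times_{Y(\partial D_j)}Y_j
\]
is surjective (resp.\ an equivalence). It is a \emph{cover} if it is surjective in every dimension $j<r$ and, when $r$ is finite, cartesian in dimension $r$. Covers are stable under composition and pullback, and are surjective on parallel pairs. Hence if $f$ and $gf$ are covers, then so is $g$.

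\subsection{The category $\Theta$}\label{thetarecall}
We refer to \cite{Joy,Ber1,Ber2,BR1} for this paragraph. Let $S$ be the monad for strict $\omega$-categories on globular sets. Each finite planar rooted tree determines a globular set $\theta$, called a \emph{pasting diagram}. Its \emph{dimension} is the height of the tree and its \emph{degree} is the number of edges. The category $\Theta=\Theta_\omega$ has the pasting diagrams as objects and the strict functors $S\theta\to S\theta'$ as morphisms, and $\Theta_n$ is its full subcategory on the objects of dimension at most $n$. A morphism is \emph{inert} if it comes from a map of globular sets, and \emph{active} if it factors through no proper inert subobject of its codomain. Each morphism is uniquely an active morphism followed by an inert one.

The degree makes $\Theta$ and $\Theta_n$ elegant Reedy categories. We write $\Theta[\theta]$ for a representable presheaf, $\partial\Theta[\theta]$ for the union of its proper faces, and $X(\partial\theta)$ for $\Map(\partial\Theta[\theta],X)$. The fibre of $X(\theta)\to X(\partial\theta)$ over a point is the space of \emph{fillers} of that boundary. Monomorphisms of $\Theta_n$-sets are relative cell complexes on the boundary inclusions.

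If $\theta$ has degree $d$, then its faces are the closed cells of a regular CW structure on a $d$-ball, whose boundary is the union of the proper faces \cite[\S2]{Ber1}. This ball is the convex set of those real functions on the edges of the tree which are monotone on siblings and whose squares sum to at most $1$ along each branch.

\subsection{$(\infty,n)$-categories}\label{rezk}
A presheaf of spaces $Z$ on $\Theta_r$ is \emph{Segal} if each $Z(\theta)$ is the space of maps from $\theta$ to the underlying globular space of $Z$. An \emph{$(\infty,n)$-category} is a complete Segal $\Theta_n$-space \cite{Rez}. It is an \emph{$(m,n)$-category} if the fibres of $Z_n\to Z(\partial D_n)$ are $(m-n)$-truncated. Let $\ell\colon\PSh(\Theta_n)\to\Cat_{(\infty,n)}$ be the reflection. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item The functor $\ell$ preserves finite products \cite{Rez}.
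\item If $Z$ is Segal, then $Z\to\ell Z$ is a Dwyer--Kan equivalence; as $\ell Z$ is complete, this says that it is a cover of $n$-globular spaces. A cover between $(\infty,n)$-categories is an equivalence. See \cite{Tuo}, and also \cite{AF,BR2}.
\item For finite $m$, the $(m,n)$-categories are reflective. The reflection $t_m$ preserves finite products, and its unit is the $(m-j)$-truncation on each space of $j$-cells with given boundary, for $j\leq m$. These reflections exhibit $\Cat_{(\infty,n)}$ as the limit of the $\Cat_{(m,n)}$. See \cite[\S11]{Rez} and \cite{HNP}.
\end{enumerate}
A presheaf over a constant presheaf is the colimit of its fibres, and is an $(\infty,n)$-category if and only if its fibres are. So $\ell$ may be computed fibrewise over a constant base.

For $n\leq r\leq\omega$, we regard $\Theta_n$-spaces as $\Theta_r$-spaces by restricting along the reflection $\Theta_r\to\Theta_n$, which cuts trees at height $n$. This is fully faithful. For finite $r$, it identifies the $(\infty,n)$-categories with the $(\infty,r)$-categories whose cells above dimension $n$ are invertible.

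\subsection{$n$-quasi-categories}\label{ara}
The \emph{$n$-quasi-categories} are the fibrant objects of Ara's cartesian model structure on $\Theta_n$-sets, whose cofibrations are the monomorphisms. By \cite[Theorem 8.4]{Ara}, the functor $\ell$ exhibits $\Cat_{(\infty,n)}$ as its underlying $\infty$-category. A cylinder is given by the product with the nerve of the free-living isomorphism, and \emph{homotopic} refers to this cylinder. An $n$-quasi-category $X$ is \emph{$m$-truncated} if $\ell X$ is an $(m,n)$-category; cf.\ \cite{Bri}.

For a map $f\colon X\to Z$ of $\Theta_n$-spaces, write
\[
f_\theta\colon X(\theta)\lra X(\partial\theta)\times_{Z(\partial\theta)}Z(\theta).
\]
We call $f$ a \emph{hypercover} if every $f_\theta$ is surjective. Equivalently, $f$ has the right lifting property with respect to the monomorphisms of $\Theta_n$-sets.

\begin{lemma}\label{hyper}
A $\Theta_n$-set $X$ is an $n$-quasi-category if and only if there is a hypercover $f\colon X\to Z$ with $Z$ an $(\infty,n)$-category. In that case $\ell X\simeq Z$, and the fillers of a boundary in $X$, taken up to homotopy relative to that boundary, are in bijection with the components of its space of fillers in $Z$.
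\end{lemma}
\begin{proof}
In any model category, relative homotopy classes of extensions into a fibrant object, along a cofibration between cofibrant objects, are the components of the derived space of extensions. So if $X$ is fibrant, then $X\to\ell X$ is a hypercover with the stated property.

Conversely, let $f$ be a hypercover. To extend a map into $X$ along a trivial cofibration, extend it into $Z$ and lift. Hence $X$ is fibrant. Represent $f$ by a monomorphism $X\to Y$ with $\ell Y\simeq Z$. Lifting gives a retraction $\rho\colon Y\to X$ over $Z$. Then $\ell\rho$ has both a left and a right inverse, and it follows that $\ell f$ is an equivalence.
\end{proof}

The next result is what relates the degree of a pasting diagram to homotopical dimension.

\begin{proposition}\label{fillers}
Let $f\colon Z\to Z'$ be a map of Segal $\Theta_n$-spaces, and let $\theta\in\Theta_n$ be an object of degree $d$ and dimension $h$ which is not a globe. Then each fibre of $f_\theta$ is the space of paths between two points of $\Omega^{d-h-1}H$, for some pointed fibre $H$ of $f_{D_h}$. The fibre through a point $z\in Z(\theta)$ is $\Omega^{d-h}H$, where $H$ is pointed by the composite $h$-cell of $z$.
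\end{proposition}
\begin{proof}
For any $\varphi$, let $B_\varphi\subset\Theta[\varphi]$ consist of the morphisms which are not active. By unique factorisation, $B_\varphi$ is left Kan extended from the presheaf of proper inert maps into $\varphi$ on the subcategory of inert maps. On that subcategory, a Segal presheaf is right Kan extended from the globes. If $\varphi$ is not a globe, then all its cells are proper, and so Segal presheaves are local for $B_\varphi\to\Theta[\varphi]$. If $\varphi$ is a globe, then $B_\varphi=\partial\Theta[\varphi]$.

Put $B=B_\theta$, and let $\varphi\to\theta$ be an active face. We claim that $B\cap\Theta[\varphi]=B_\varphi$. One inclusion holds because active maps compose. For the other, a proper inert subobject of $\varphi$ omits a maximal cell of $\varphi$. That cell is sent to a non-identity cell of $S\theta$, whose top-dimensional generators occur in the image of no other cell of $\varphi$. So the subobject is not active in $\theta$.

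A point in the codomain of $f_\theta$ is a map $\Theta[\theta]\to Z'$ with a lift to $Z$ over $\partial\Theta[\theta]$. For each active face $\varphi$, let $T_\varphi$ be the space of lifts over $B\cup\Theta[\varphi]$ which extend the given lift over $B$. Define $T$ likewise, using $\partial\Theta[\theta]$. There is a least active face, the composite cell $D_h\to\theta$, and it is the only one which is a globe. By the preceding paragraphs, $H=T_{D_h}$ is a fibre of $f_{D_h}$, and every other $T_\varphi$ is contractible. In particular $T_\theta$ is contractible, and it provides base points for $H$ and $T$. The fibre of $f_\theta$ is a fibre of $T_\theta\to T$, and so is a space of paths in $T$.

The presheaf $\partial\Theta[\theta]$ is the homotopy colimit of the $B\cup\Theta[\varphi]$ over the proper active faces $\varphi$, since each of its elements lies in a least such subobject. So $T=\lim T_\varphi$. Let $Q$ be the nerve of the poset of faces strictly between $D_h$ and $\theta$; all these faces are active. The limit is then the fibre of the diagonal $H\to H^Q$, which is $\Map_*(\Sigma Q,H)$, where $\Sigma$ denotes unreduced suspension.

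A maximal chain of faces of $D_h$ is an $h$-simplex in the barycentric subdivision of the boundary $(d-1)$-sphere of \S\ref{thetarecall}, and $Q$ is its link. Hence $Q$ has the homology of $S^{d-h-2}$, and is empty if $d=h+1$. It follows that $\Sigma Q\simeq S^{d-h-1}$, and that $T\simeq\Omega^{d-h-1}H$.
\end{proof}

\begin{corollary}\label{fillcor}
Let $\theta\in\Theta_n$ have degree $d$, and let $m$ be finite.
\begin{enumerate}[font=\normalfont]
\item In an $(m,n)$-category, the spaces of fillers of shape $\theta$ are $(m-d)$-truncated.
\item If $f\colon Z\to t_mZ$ is the unit and $d\leq m$, then $f_\theta$ is surjective.
\item If $n=d$ and $f$ is a map of $(\infty,d)$-categories which is cartesian in dimension $d$, then $f_\theta$ is an equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), take $f$ to be the map to the point. The fibres of $f_{D_h}$ are $(m-h)$-truncated in (1) and $(m-h)$-connected in (2), by (F3). In (3), $f_{D_{d-1}}$ is a monomorphism, since a fully faithful functor induces a monomorphism on cores. By completeness, a space of paths between parallel $h$-cells is a union of components of a space of $(h+1)$-cells. So $f_{D_h}$ is $(d-h-2)$-truncated, by descending induction on $h$. This proves all three statements for globes, and Proposition \ref{fillers} gives them for the other objects.
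\end{proof}

\section{Reduced $n$-quasi-categories}\label{redsec}

In this section we prove those parts of Theorems B and C which involve no algebraic notion of higher category.

\begin{definition}
An $n$-quasi-category is \emph{$m$-reduced} if any two elements of degree $m$ which are homotopic relative to their boundary are equal, and any two elements of degree $>m$ with the same boundary are equal.
\end{definition}

Clearly a retract of an $m$-reduced $n$-quasi-category is $m$-reduced.

\begin{lemma}\label{redtrunc}
An $m$-reduced $n$-quasi-category $X$ is $m$-truncated.
\end{lemma}
\begin{proof}
Let $x$ be an $n$-cell of $\ell X$, let $H$ be the space of fillers of its boundary, and let $j>m-n$. Let $\theta$ consist of $j+1$ cells of dimension $n$ pasted along $(n-1)$-cells; its degree is $n+j>m$. Choose a point of $(\ell X)(\theta)$ with composite $x$, and lift it to $X$. The boundary of the lift has only one filler in $X$. By Lemma \ref{hyper} and Proposition \ref{fillers}, $\pi_j(H,x)=0$.
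\end{proof}

\begin{theorem}\label{reflect}
Let $m$ be finite. The $m$-reduced $n$-quasi-categories form a reflective subcategory of $\nqcat$. The unit $X\to h_mX$ is bijective in degrees $<m$, and it induces $t_m\ell X\simeq\ell h_mX$. If $Y$ is $m$-reduced, then $\Hom(-,Y)$ inverts every map of $\Theta_n$-sets which is bijective in degrees $<m$ and inverted by $t_m\ell$, and $Y^K$ is $m$-reduced for every $\Theta_n$-set $K$.
\end{theorem}
\begin{proof}
Write $K|$ for the restriction of a presheaf to the objects of degree $<m$, and $\cosk K$ for the right Kan extension of $K|$. Given an $n$-quasi-category $X$, put $Z=t_m\ell X$ and form the $\Theta_n$-space
\[
h_mX=Z\times_{\cosk Z}\cosk X,
\]
with projection $f\colon h_mX\to Z$. In degrees $<m$ it agrees with $X$, and there $f_\theta$ is surjective by Lemma \ref{hyper} and Corollary \ref{fillcor}(2). In degrees $\geq m$ we have $\partial\Theta[\theta]|=\Theta[\theta]|$, and so $f_\theta$ is an equivalence. By Corollary \ref{fillcor}(1) and induction on degree, $h_mX$ is discrete. By Lemma \ref{hyper}, it is an $n$-quasi-category with $\ell h_mX\simeq Z$. In degrees $\geq m$ its sets of fillers are the spaces of fillers of $Z$. So each homotopy class of fillers is a singleton there, and in degrees $>m$ there is at most one filler. Thus $h_mX$ is $m$-reduced.

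Let $Y$ be $m$-reduced. Then $t_m\ell Y=\ell Y$ by Lemma \ref{redtrunc}. In degrees $\geq m$, the fillers in $Y$ are also the components of the spaces of fillers in $\ell Y$. So $Y\to h_mY$ is an isomorphism, by induction on degree. Therefore
\begin{equation}\label{homformula}
\Hom(K,Y)\simeq\Map(K,\ell Y)\times_{\Map(K|,\,\ell Y|)}\Hom(K|,Y|).
\end{equation}
This shows that $\Hom(-,Y)$ inverts the maps in the statement. These include $X\to h_mX$, which is therefore a reflection.

Finally, $Y^K$ is an $n$-quasi-category, as the model structure is cartesian. By (F1) and (F3), $\Hom(-,Y)$ inverts $K\times Y^K\to K\times h_m(Y^K)$. So $Y^K$ is a retract of $h_m(Y^K)$.
\end{proof}

No smaller reflective subcategory has the same effect on homotopy types.

\begin{theorem}\label{smallest}
Let $\mathcal N$ be a replete reflective subcategory of $\nqcat$ whose unit $\eta\colon X\to RX$ is an equivalence for every $m$-truncated $X$. Then $\mathcal N$ contains every $m$-reduced $n$-quasi-category.
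\end{theorem}
\begin{proof}
Let $X$ be $m$-reduced. It suffices to show that $\eta_X$ is a monomorphism. For then it is a trivial cofibration with fibrant domain, so it has a retraction, and $\mathcal N$ is closed under retracts.

Suppose that $\eta x=\eta y$ for distinct $x,y\in X(\theta)$, with the degree $d$ of $\theta$ minimal. Then $x$ and $y$ have the same boundary, and they are homotopic relative to it because $\eta_X$ is an equivalence. So $d<m$. By the Eilenberg--Zilber lemma, $\eta_X$ is injective on $\sk_{d-1}X$, and so we may suppose that $y$ is non-degenerate.

Embed $V=\Theta[\theta]/\partial\Theta[\theta]$ in an injective $\Theta_n$-set $I$; this is an $n$-quasi-category with $\ell I\simeq1$. There is a map $\sk_dX\to V$ which sends $y$ to the generator and all other non-degenerate elements to the base point. It extends to $X\to I$. By naturality, $\eta_I$ identifies the generator of $V$ with the base point, and so it factors through $I/V$.

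The homotopy colimit of the presheaf $I/V$ is $S^{d+1}$, by \S\ref{thetarecall}. Since $d+1\leq m$, there is a $Y\in\mathcal N$ for which $\ell Y$ is constant at $K(\ZZ,d+1)$. Choose a map $g\colon I/V\to Y$ which is not null-homotopic. The composite $I\to Y$ factors through $\eta_I$. As $I\to I/V$ is an epimorphism, $g$ factors through $RI$. But $\ell RI\simeq1$, a contradiction.
\end{proof}

We end with a criterion for isomorphism, which is proved like the uniqueness of minimal Kan complexes. For an infinite cardinal $\kappa$, call an $m$-reduced $n$-quasi-category \emph{$\kappa$-homogeneous} if each relative homotopy class of fillers of degree $<m$ has exactly $\kappa$ elements.

\begin{proposition}\label{homog}
If $X$ and $Y$ are $\kappa$-homogeneous $m$-reduced $n$-quasi-categories and $\ell X\simeq\ell Y$, then $X\cong Y$.
\end{proposition}
\begin{proof}
Write $Z$ for $\ell X\simeq\ell Y$. Suppose given an isomorphism $\sk_{d-1}X\cong\sk_{d-1}Y$ and a homotopy between the two maps to $Z$. Consider a boundary of degree $d$ in $X$ and the corresponding boundary in $Y$. By Lemma \ref{hyper}, their homotopy classes of fillers are indexed by the components of the same space. There are finitely many degenerate fillers, and the given isomorphism matches them class by class. Corresponding classes both have $\kappa$ elements if $d<m$, and both have one element if $d\geq m$. So they contain equally many non-degenerate fillers.

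Choose bijections between these, and for each matched pair choose a path in the space of fillers in $Z$. The $d$-skeleton is obtained by attaching the non-degenerate elements along their boundaries, so these choices extend the isomorphism and the homotopy to $d$-skeleta.
\end{proof}

\section{From globular operads to $(\infty,n)$-categories}\label{compsec}

The goal of this section is Theorem \ref{completion}. We complete an algebra one dimension at a time, from the top down. At each stage the operations of a given shape form a contractible groupoid, which may be replaced by a point once the homs on which it acts are complete.

\subsection{Globular operads}\label{operads}
For $r\leq\omega$, an \emph{$r$-operad} \cite{Bat,Lei2} is a monad $P$ on $r$-globular sets with a cartesian monad morphism $P\to S$. A \emph{$j$-operation} is a $j$-cell $\pi$ of $P1$. Its arity $\ari\pi$ is a pasting diagram of dimension at most $j$, and $(PX)_j=\coprod_\pi\Hom(\ari\pi,X)$. We call $P$ \emph{contractible} if its only $0$-operation is the identity and $P1\to S1$ is a cover. Discarding higher cells gives the operads $P_{\leq k}$ and $P_{<k}$.

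We write $P^k$ for the $r$-operad for which $PX\to P^kX$ is bijective in dimensions $\leq k$ and $P^kX\to SX$ is cartesian in dimensions $>k$. Thus an operation of $P^k$ above dimension $k$ is a strict operation together with parallel lifts to $P$ of its $k$-source and $k$-target.

\subsection{Algebras in spaces}\label{algebras}
Let $\Theta_P$ be the category of free $P$-algebras on pasting diagrams. It has unique active--inert factorisations, and a functor to $\Theta_r$. Let $\Alg(P)$ be the $\infty$-category of Segal presheaves of spaces on $\Theta_P$. Its discrete objects are the $P$-algebras in sets \cite[\S1]{Ber1}. We regard Segal $\Theta_r$-spaces as objects of $\Alg(P)$ by restriction.

The free object on a globular space $X$ is
\[
(FX)(\theta)=\coprod_{\theta\to\varphi\text{ active}}\Map(\varphi,X).
\]
Indeed, this is the left Kan extension from the subcategory of inert maps. It is Segal because an active map out of $\theta$ is a compatible family of operations, whose arities glue along monomorphisms to form $\varphi$; cf.\ \cite{CH}.

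For $k\geq1$, the truncation $\Alg(P)\to\Alg(P_{<k})$ has a right adjoint $\cosk$, given by right Kan extension, and $(\cosk B)_j=B(\partial D_k)$ for $j\geq k$. Hence any map $B\to Y$ in $\Alg(P)$ factors as
\begin{equation}\label{factor}
B\lra Y\times_{\cosk Y_{<k}}\cosk B_{<k}\lra Y,
\end{equation}
where the first map is an equivalence in dimensions $<k$ and the second is cartesian in dimensions $\geq k$.

\subsection{Separating the dimensions above $k$}
Fix integers $1\leq k<r$, put $s=r-k$, and let $R$ be an $r$-operad with $R=R^k$. For $\psi\in\Theta_k$ and $c\in\Theta_s$, let $\psi[c]$ be obtained by grafting $c$ onto every vertex of height $k$ in $\psi$. This defines a functor $\Theta_k\times\Theta_s\to\Theta_r$, an iterate of Berger's diagonal \cite{Ber2}. The $k$-skeleton of $\psi[c]$ consists of one copy of $\psi$ for each object of $c$, glued along their cells of dimension $<k$.

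Let $R_c$ be the $k$-operad which agrees with $R$ below dimension $k$, and whose $k$-operations are families, indexed by the objects of $c$, of parallel $k$-operations of $R$ with the same arity. A morphism of $\Theta_{R_c}$ is thus a family $(f_v)$ of morphisms of $\Theta_R$ with a common image in $\Theta_{R^{k-1}}$.

Let $\DD(R)\to\Theta_s$ be the fibration whose fibre over $c$ is $\Theta_{R_c}$. A morphism $(\psi',c')\to(\psi,c)$ consists of $u\colon c'\to c$ and a morphism $(f_v)\colon\psi'\to\psi$ of $\Theta_{R_{c'}}$. Define
\[
\delta\colon\DD(R)\lra\Theta_R,\qquad(\psi,c)\longmapsto\psi[c].
\]
The image of $(u,(f_v))$ is the morphism which lies over the evident morphism of $\Theta_r$ and which maps the $v$th copy of $\psi'$ to the $u(v)$th copy of $\psi$ by $f_v$. It exists and is unique because $R=R^k$.

Let $\mathcal K(R)$ consist of the presheaves of spaces $X$ on $\DD(R)$ such that:
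\begin{enumerate}[(i)]
\item each $X(-,c)$ belongs to $\Alg(R_c)$;
\item $X(D_j,-)$ is constant for $j<k$;
\item $X(D_k,-)$ is a Segal $\Theta_s$-space.
\end{enumerate}
For $R=S$, the next lemma is a form of the comparison between $\Theta_r$-spaces and iterated Segal objects in \cite{BR2,Hau}.

\begin{lemma}\label{separate}
Restriction along $\delta$ is an equivalence $\Alg(R)\to\mathcal K(R)$.
\end{lemma}
\begin{proof}
The functor $\psi\mapsto\psi[c]$ preserves the gluing of a pasting diagram from its cells, as does $c\mapsto D_k[c]$. Also $D_j[c]=D_j$ for $j<k$. So $\delta^*$ maps $\Alg(R)$ into $\mathcal K(R)$, and it is conservative there, since every globe is in the image of $\delta$. It remains to show that, for $X\in\mathcal K(R)$, the right Kan extension $\delta_*X$ is Segal and the counit $\delta^*\delta_*X\to X$ is an equivalence.

Any $\theta\in\Theta_r$ is obtained from some $\psi\in\Theta_k$, with $k$-cells $x_1,\dots,x_l$, by grafting an object $a_i\in\Theta_s$ at each $x_i$. Let $G_\theta(c)$ be the $k$-globular set obtained from $\psi$ by replacing each $x_i$ with one copy for each morphism $c\to a_i$. We claim that
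\[
(\delta^*F\theta)(-,c)\text{ is the free $R_c$-algebra on }G_\theta(c),
\]
naturally in $c$. Both sides are $R\psi$ below dimension $k$. A $k$-cell on the left is a morphism $g\colon D_k[c]\to\theta$ of $\Theta_r$, together with parallel lifts to $R\theta$ of the images of the $k$-cells of $D_k[c]$. By the wreath product description of $\Theta_r$, the morphism $g$ amounts to a $k$-cell of $S\psi$ and a morphism $c\to a_i$ for each $x_i$ which occurs in it. This is the same as a $k$-cell of $SG_\theta(c)$. The lifts amount to a $k$-operation of $R_c$ with the arity of that cell. This proves the claim.

Left Kan extension from the inert maps in the fibres of $\DD(R)\to\Theta_s$ is computed for each $c$ separately, because every morphism of $\DD(R)$ is uniquely a vertical morphism followed by a cartesian one. So the claim and (i) give
\[
(\delta_*X)(\theta)=\Map(\delta^*F\theta,X)\simeq\Map(G_\theta,X),
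\]
where the last maps are those of $\Theta_s$-diagrams of $k$-globular spaces. Now $G_\theta$ is obtained from the constant diagram $\psi_{<k}$ by attaching $D_k\times\Theta[a_i]$ along $\partial D_k\times\Theta[a_i]$ for each $i$. By (ii), a map $G_\theta\to X$ therefore consists of a map $\psi_{<k}\to X(-,D_0)$ and, for each $i$, a point of $X(D_k,a_i)$ over the image of the boundary of $x_i$. This description is natural for inert maps of $\theta$, and by (iii) it is the Segal condition for $\delta_*X$. Taking $\theta=D_j[c]$ shows that the counit is an equivalence at $(D_j,c)$. By (i), it is an equivalence everywhere.
\end{proof}

Let $\Alg(R)^{\geq k}$ consist of those $Y\in\Alg(R)$ for which the Segal $\Theta_s$-space $c\mapsto Y(D_k[c])$ is complete.

\begin{lemma}\label{step}
Let $P$ be a contractible $r$-operad, where $1\leq k<r<\omega$.
\begin{enumerate}[font=\normalfont]
\item $\Alg(P^k)^{\geq k}$ is reflective in $\Alg(P^k)$, and each unit is a cover.
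\item Restriction $\Alg(P^{k-1})^{\geq k}\to\Alg(P^k)^{\geq k}$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be $P^k$ or $P^{k-1}$. Call a presheaf $X$ on $\DD(R)$ \emph{local} if every $X(\psi,-)$ is an $(\infty,s)$-category. Under Lemma \ref{separate}, $\Alg(R)^{\geq k}$ corresponds to the local objects of $\mathcal K(R)$. The evaluation functor $e^*\colon\PSh(\DD(R))\to\prod_\psi\PSh(\Theta_s)$ is conservative and preserves colimits. Its left adjoint satisfies
\begin{equation}\label{monad}
(e^*e_!Z)_\psi=\coprod_{\psi'}\mathbb E_R(\psi,\psi')\times Z_{\psi'},\qquad\text{where }\mathbb E_R(\psi,\psi')(c)=\Theta_{R_c}(\psi,\psi').
\end{equation}
The local objects are those which are local for the maps $e_!w$, with $w$ inverted by $\ell$. By (F1) and \eqref{monad}, $\ell e^*$ inverts these maps, and hence it inverts all local equivalences. So the reflection onto local objects is given by applying $\ell$ to each $X(\psi,-)$.

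(1) This reflection preserves conditions (ii) and (iii). Given (ii), condition (i) says that $X(\psi,-)$ lies over a constant presheaf, with fibres which are finite products of fibres of $X(D_k,-)\to X(\partial D_k,-)$. So it is preserved too, by (F1) and the fibrewise computation of $\ell$. The unit is an equivalence below dimension $k$. From dimension $k$ on, it is the completion of the fibres over $X(\partial D_k,-)$. It is therefore a cover by (F2).

(2) By the first paragraph, the local presheaves are monadic over $\prod_\psi\Cat_{(\infty,s)}$, and the monad is obtained by applying $\ell$ to \eqref{monad}. The presheaf $\mathbb E_{P^{k-1}}(\psi,\psi')$ is constant. Each fibre of $\mathbb E_{P^k}(\psi,\psi')\to\mathbb E_{P^{k-1}}(\psi,\psi')$ is the nerve of an indiscrete groupoid, which is non-empty because $P1\to S1$ is surjective in dimension $k$. So $\ell$ inverts this map, and the two monads agree. By \cite[Corollary 4.7.3.16]{HA}, restriction along $\DD(P^k)\to\DD(P^{k-1})$ is an equivalence on local presheaves. It preserves and reflects (i)--(iii), and it commutes with $\delta^*$.
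\end{proof}

\begin{proposition}\label{finite}
Let $P$ be a contractible $r$-operad, where $1\leq r<\omega$. Then $\Cat_{(\infty,r)}\to\Alg(P)$ is fully faithful and has a left adjoint whose units are covers. This left adjoint inverts covers, and agrees with $\ell$ on Segal $\Theta_r$-spaces.
\end{proposition}
\begin{proof}
We prove the first statement for $P^k$ by induction on $k$; this suffices since $P^{r-1}=P$. For $P^0=S$ it is (F2). In general, the functor is the composite
\[
\Cat_{(\infty,r)}\lra\Alg(P^{k-1})^{\geq k}\simeq\Alg(P^k)^{\geq k}\lra\Alg(P^k),
\]
and each factor has the required property, by induction and Lemma \ref{step}. By cancellation, the left adjoint sends a cover to a cover of $(\infty,r)$-categories, which is an equivalence. For the last statement, apply this to the cover $Y\to\ell Y$.
\end{proof}

From now on $P$ is a contractible $\omega$-operad, and covers are covers of $\omega$-globular spaces unless we say otherwise.

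\begin{definition}\label{weakdef}
For finite $m$, an object $Y\in\Alg(P)$ is \emph{$m$-dimensional} if $Y_m\to Y(\partial D_m)$ has discrete fibres and the source maps $Y_{j+1}\to Y_j$ are equivalences for $j\geq m$. Every object is $\omega$-dimensional. A \emph{weak $(m,n)$-category} is a discrete $m$-dimensional algebra in which each cell $f\colon x\to y$ of dimension $>n$ admits a cell $g\colon y\to x$ and cells $gf\to1_x$ and $fg\to1_y$. Here composites and identities are formed using any fixed operations of $P$ of the appropriate arities.
\end{definition}

For $m=n$ the last condition is automatic, and we recover the weak $n$-categories of \cite[\S9.3]{Lei2}.

\begin{theorem}\label{completion}
\leavevmode
\begin{enumerate}[font=\normalfont]
\item The functor $\Cat_{(\infty,n)}\to\Alg(P)$ is fully faithful, and $\Map(-,Z)$ inverts covers for every $(\infty,n)$-category $Z$.
\item Every weak $(m,n)$-category $A$ admits a cover $A\to LA$ in $\Alg(P)$ with $LA$ an $(m,n)$-category. By \textup{(1)}, this is the universal map from $A$ to an $(\infty,n)$-category.
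\end{enumerate}
\end{theorem}
\begin{proof}
Call $Y$ \emph{$r$-posetal} if $Y_j\to Y(\partial D_j)$ is a monomorphism for $j=r$ and an equivalence for $j>r$. Such an algebra is a subobject of $\cosk Y_{<r}$. So it amounts to an object $B\in\Alg(P_{<r})$ and a union of components of $B(\partial D_r)$ which is closed under the $r$-operations. This closure depends only on the arities, sources, and targets of those operations. Hence the $r$-posetal algebras for $P$ are the same as those for the contractible $r$-operad $(P^{r-1})_{\leq r}$. They are reflective: the reflection $Y^{[r]}$ replaces $Y_r$ by its image in $Y(\partial D_r)$. This reflection commutes with restriction along $P\to S$, and it sends covers to covers of $r$-globular spaces.

(1) By (F3), we may suppose that $Z$ is an $(r-1,n)$-category for some finite $r>n$. Then $Z$ is $r$-posetal, so $\Map(Y,Z)\simeq\Map(Y^{[r]},Z)$, and both statements follow from Proposition \ref{finite}.

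(2) For each finite $r>n$, Proposition \ref{finite} gives a cover of $r$-globular spaces from $A^{[r]}$ to an $(\infty,r)$-category $Z^{r}$, which is then $r$-posetal. The cells of $Z^r$ lift to $A$, so those above dimension $n$ are invertible, by descending induction on their dimension. Thus $Z^r$ is an $(r-1,n)$-category, and $A\to Z^r$ is the universal map to such an object. This map is surjective in dimensions $\leq r$.

By universality, $Z^r\simeq t_{r-1}Z^{r+1}$. By (F3), the limit $LA$ of this tower satisfies $t_{r-1}LA\simeq Z^r$. Its spaces of $j$-cells with given boundary have the same components as those of $Z^r$ once $r>j$. So $A\to LA$ is a cover. If $m$ is finite, then $A$ is $(m+1)$-posetal, and $A\to Z^{m+1}$ is already a cover.
\end{proof}

\section{Free operads and discrete covers}\label{freesec}

We now go in the opposite direction, from algebras in spaces to algebras in sets. The construction is a relative version of Batanin's fundamental $\omega$-groupoid \cite{Bat}.

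\subsection{Free operads}\label{free}
We call $P$ \emph{free} if, for each $k\geq1$, its $k$-operations are freely generated over $P_{<k}$ by a set $\Gamma_k$ of $k$-operations. This means that the non-identity $k$-operations correspond bijectively, by substitution, to the pairs consisting of some $g\in\Gamma_k$ and a labelling $\ari g\to P1$, and that passing repeatedly from an operation to its $k$-dimensional labels terminates. Each $k$-operation then has a finite \emph{height}, the identity having height $0$. By recursion on height, an algebra structure in sets is extended to dimension $k$ by interpreting the $g\in\Gamma_k$ arbitrarily, subject to their sources and targets.

For the rest of the paper, $P$ is free and contractible. Leinster's initial operad with contraction is an example, with the contraction cells as generators \cite{Lei2,DFMRV}. One may instead take $\Gamma_1$ to consist of one nullary and one binary operation, and adjoin contraction cells from dimension $2$ on. By the coherence theorem, the $2$-dimensional algebras are then exactly the bicategories. Every contractible operad receives a map from $P$ over $S$, so its algebras may be regarded as $P$-algebras.

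\begin{lemma}\label{present}
For $B,Y\in\Alg(P_{\leq k})$, with $k\geq1$, the space $\Map(B,Y)$ is equivalent to the space of the following data:
\begin{enumerate}[font=\normalfont,label=(\alph*)]
\item a map $B_{<k}\to Y_{<k}$ in $\Alg(P_{<k})$;
\item an extension $f$ of its underlying map to a map of $k$-globular spaces;
\item for each $g\in\Gamma_k$, a homotopy $fg\simeq gf$ of maps $B(\ari g)\to Y_k$, lying over the homotopy in $Y(\partial D_k)$ given by \textup{(a)}.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a forgetful map from $\Map(B,Y)$ to the space of data. The bar resolution of $B$ by free algebras is split on underlying globular spaces, and hence after evaluation at any pasting diagram. So both sides, as functors of $B$, send it to a limit diagram. We may therefore suppose that $B=FX$, and we must show that the space of data is $\Map(X,Y)$.

The datum (a) is a map $X_{<k}\to Y_{<k}$. Freeness gives
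\[
(FX)_k\simeq X_k\sqcup\coprod_{g\in\Gamma_k}(FX)(\ari g).
\]
Filter this space by height. Once $f$ is given up to some height, its values at the next height, together with the homotopies (c) there, form a contractible space of choices. So (b) and (c) amount to the restriction of $f$ to $X_k$.
\end{proof}

\begin{proposition}\label{disccover}
Let $A\to Y$ be a map in $\Alg(P)$, with $A$ discrete and $Y$ $m$-dimensional. Then it factors as $A\to B\to Y$, where $B$ is discrete and $m$-dimensional and $B\to Y$ is a cover. In particular, every $(m,n)$-category is covered by a weak $(m,n)$-category.
\end{proposition}
\begin{proof}
We construct $B\supset A$ and $f\colon B\to Y$ by induction on dimension. Let $B_k$ consist of $A_k$ and, for each $b\in B(\partial D_k)$, one new cell with boundary $b$ for each component of the space of fillers of $f(b)$ in $Y$. Let $f$ send each new cell to a point of its component.

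Let $g\in\Gamma_k$ and $x\colon\ari g\to B$. If $x$ lands in $A$, take $g(x)$ and the homotopy (c) from $A$ and $A\to Y$. Otherwise, the source and target of $g$ determine some $b\in B(\partial D_k)$, and $g(fx)$ is a filler of $f(b)$. Let $g(x)$ be the new cell for its component, and choose a path in that component. By \S\ref{free} and Lemma \ref{present}, this extends the algebra $B$ and the factorisation to dimension $k$. The resulting map $B\to Y$ is a cover.

If $m$ is finite, replace $B$ by the middle term of \eqref{factor} with $k=m$. For the last statement, take $A$ empty, and lift inverses along the cover.
\end{proof}

The $m$-dimensional objects form a reflective subcategory $\Alg^m(P)$ of $\Alg(P)$, closed under filtered colimits. To \emph{attach a $j$-cell} to an algebra is to adjoin freely a filler for a given boundary $\partial D_j$. A \emph{cell complex} is a transfinite composite of such attachments. In the category of all $P$-algebras in sets, attaching a $j$-cell does not change the cells of lower dimension, because truncation is a left adjoint.

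\begin{corollary}\label{attach}
The inclusion of the discrete objects into $\Alg^m(P)$ preserves attachments of cells. Hence cell complexes of discrete $m$-dimensional algebras have the left lifting property with respect to all covers in $\Alg^m(P)$.
\end{corollary}
\begin{proof}
Let $A\to Y$ be obtained by attaching a cell, in $\Alg^m(P)$, to a discrete algebra $A$. Factor it as in Proposition \ref{disccover}. The new cell lifts along the cover $B\to Y$, which therefore has a section. So $Y$ is discrete, and it is also the attachment among discrete algebras. For the second statement, note that filtered colimits of discrete algebras are discrete.
\end{proof}

\section{The coherent nerve functor}\label{nervesec}

The nerve will be the singular functor of a resolution $C\theta\to S\theta$ of the objects of $\Theta$ by $P$-algebras in sets. In order that nerves be reduced, we need a resolution in which an object of degree $d$ contributes no cell of dimension less than $d$.

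For a functor $C$ from $\Theta$ to $P$-algebras in sets, let $\tau$ be its colimit-preserving extension to $\Theta_n$-sets. The latching object of $C$ at $\theta$ is $\tau\partial\Theta[\theta]$, for any $n\geq\dim\theta$.

\begin{lemma}\label{taumap}
Suppose that the latching maps of $C$ are cell complexes, and that $\varepsilon\colon C\theta\to S\theta$ is a natural cover. Then $\tau$ sends monomorphisms to cell complexes, and there is an equivalence $\Map(\tau K,Z)\simeq\Map(K,Z)$, natural in the $\Theta_n$-set $K$ and the $(\infty,n)$-category $Z$. If $C$ is given only in degrees $<d$, the same holds for those $K$ which are generated in degrees $<d$.
\end{lemma}
\begin{proof}
The first statement is immediate. By Theorem \ref{completion}(1), $\Map(C\theta,Z)\simeq\Map(S\theta,Z)\simeq Z(\theta)$, naturally in $\theta$. This gives a natural map $\Map(\tau K,Z)\to\Map(K,Z)$, which is an equivalence for representable $K$. By Corollary \ref{attach} with $m=\omega$, both sides send pushouts of boundary inclusions, and their transfinite composites, to limits. Now use induction on skeleta.
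\end{proof}

\begin{proposition}\label{resolution}
There are a functor $C$ from $\Theta$ to $P$-algebras in sets and a natural cover $\varepsilon\colon C\theta\to S\theta$ such that, for each $\theta$ of degree $d$, the latching map $\tau\partial\Theta[\theta]\to C\theta$ is obtained by attaching cells of dimension $\geq d$. Moreover $CD_0=FD_0$, and for $d\geq1$ at least one cell is attached in each dimension $\geq d$.
\end{proposition}
\begin{proof}
We use induction on degree. Write $M_\theta$ for the Reedy matching object, and put $T_\theta=S\theta\times_{M_\theta S}M_\theta C$. We require also that $C\theta\to T_\theta$ be surjective in all dimensions greater than the degree of $\theta$. Start with $CD_0=FD_0$, which covers $SD_0$ because $P$ is contractible.

Let $\theta$ have degree $d\geq1$, and put $B=\tau\partial\Theta[\theta]$. To extend $C$ and $\varepsilon$ is to factor the canonical map $B\to T_\theta$. The projection $T_\theta\to S\theta$ is a finite composite of pullbacks of maps $C\varphi\to T_\varphi$ with $\varphi$ of degree $<d$. So it is surjective in dimensions $\geq d$.

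We claim that $B\to S\theta$ is already surjective in dimensions $<d$. Factor it as $B\to W\to S\theta$ by \eqref{factor}, with $k=d$. Then $W$ is a weak $(d,d)$-category, and $W\to S\theta$ factors through the cover $W\to LW$ by a map $f\colon LW\to S\theta$. A cover between $d$-dimensional objects is cartesian in dimension $d$, since it is surjective in dimensions $d$ and $d+1$. It follows that $f$ is cartesian in dimension $d$.

By Lemma \ref{taumap} with $n=d$, the map $B\to LW$ corresponds to a section of $f$ over $\partial\Theta[\theta]$. By Corollary \ref{fillcor}(3), this extends to a section $\sigma$ of $f$. Thus $B\to LW$ is homotopic to the composite of $B\to S\theta$ and $\sigma$. Now let $j<d$, and let $\alpha$ be a $j$-cell of $S\theta$ whose boundary has been lifted to $B$. Then $\sigma\alpha$ fills the image of that boundary in $LW$, and it lifts to a filler in $W$. This is a cell of $B$ lying over $\alpha$, which proves the claim.

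For each $d$-cell of $S\theta$ and each lift of its boundary to $B$, attach a $d$-cell to $B$ and choose a lift of it to $T_\theta$. When $\theta=D_1$, do this only for the non-identity $1$-cell, since the identities lift already. Then, for $j=d+1,d+2,\dots$ in turn, attach a $j$-cell for each $j$-cell of $T_\theta$ and each lift of its boundary. The result $C\theta$ maps to $T_\theta$ surjectively in dimensions $>d$, and hence to $S\theta$ surjectively in all dimensions. Identity cells show that a cell is attached in every dimension $\geq d$.
\end{proof}

\begin{definition}
Fix a resolution $C$ as constructed above. The \emph{coherent nerve} of a $P$-algebra $A$ is the $\Theta_n$-set $(NA)(\theta)=\Hom(C\theta,A)$. Thus $\tau\dashv N$. A \emph{normal homomorphism} is a morphism in the Kleisli category of the comonad $\tau N$. We write $\wCat_{m,n}$ for the category of weak $(m,n)$-categories and normal homomorphisms, on which $N$ is fully faithful.
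\end{definition}

By Lemma \ref{taumap}, $N(S\theta)=\Theta[\theta]$. So $(NA)(\theta)$ is the set of normal homomorphisms from $S\theta$ to $A$, as in Leinster's definition.

\begin{example}[bicategories]\label{bicat}
Let $m=n=2$, and take the operad of \S\ref{free} whose $2$-dimensional algebras are bicategories. Choose the degeneracy $CD_1\to CD_0$ so that it sends the generating $1$-cell to the nullary generator. The reflection of $C\theta$ into bicategories has the objects of $S\theta$, and its $1$-cells are freely generated by the non-identity $1$-cells of $S\theta$. Its map to $S\theta$ is locally fully faithful, since $\varepsilon$ is surjective in dimensions $2$ and $3$. This describes the normal pseudofunctor classifier of $S\theta$, naturally in $\theta$. So $N$ is Leinster's nerve, and $\wCat_{2,2}=\Bicat$ by \cite[\S3]{Cam}.
\end{example}

\begin{theorem}[Theorem A]\label{thma}
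If $A$ is a weak $(m,n)$-category, then $NA$ is an $m$-reduced $n$-quasi-category, and $\ell NA\simeq LA$.
\end{theorem}
\begin{proof}
The cover $A\to LA$ induces maps $(NA)(\theta)\to\Map(C\theta,LA)\simeq(LA)(\theta)$. They form a hypercover $NA\to LA$, by Lemma \ref{taumap} and Corollary \ref{attach}. So $NA$ is an $n$-quasi-category with $\ell NA\simeq LA$, by Lemma \ref{hyper}.

Let $x,y\colon C\theta\to A$ be elements of degree $d\geq m$ with the same boundary. By Proposition \ref{resolution}, they agree on cells of dimension $<d$. If $d>m$, they are equal because $A$ is $m$-dimensional. Suppose that $d=m$ and that they are homotopic relative to their boundary. Then their composites with $A\to LA$ are homotopic under $\tau\partial\Theta[\theta]$. So, for each $m$-cell $\alpha$ of $C\theta$, the parallel cells $x\alpha$ and $y\alpha$ give the same filler in $LA$. The cover $A\to LA$ is cartesian in dimension $m$, and so $x\alpha=y\alpha$. Hence $x=y$.
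\end{proof}

\begin{remark}
For finite $m$, formula \eqref{homformula} now says that a normal homomorphism $A\to B$ is the same thing as a functor $LA\to LB$ together with a lift of it to the nerves in degrees $<m$. For bicategories, that lift is the action on objects and $1$-cells. Also, by Corollary \ref{fillcor}(1), boundaries of degree $\geq m+2$ have unique fillers in $NA$. So $NA$ is determined by its elements of degree $\leq m+1$, as was shown for bicategories in \cite{Wat,Cam}.
\end{remark}

\section{The recognition theorem}\label{recsec}

\subsection{Contractible groupoids}
Let $V$ be an abelian group of infinite cardinality $\kappa$. Form the direct sum, over $0\leq j<m$, of the chain complexes $V\xrightarrow{1}V$ concentrated in degrees $j+1$ and $j$. Let $E_\kappa$ be the associated strict $m$-groupoid. Its objects are the $0$-chains, and its $j$-cells between two parallel cells are the $j$-chains which bound their difference. So each boundary $\partial D_j\to E_\kappa$ has exactly $\kappa$ fillers if $j<m$, and exactly one if $j\geq m$. In particular, $E_\kappa$ is \emph{contractible}, in the sense that $E_\kappa\to1$ is a cover.

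Fix an infinite cardinal $\lambda$ which bounds the number of cells in every $C\theta$.

\begin{lemma}\label{stabilise}
Let $X$ be an $m$-reduced $n$-quasi-category with at most $\kappa$ elements, where $\kappa^\lambda=\kappa$. Then $X\times NE_\kappa$ is $m$-reduced and $\kappa$-homogeneous, and $\ell(X\times NE_\kappa)\simeq\ell X$.
\end{lemma}
\begin{proof}
By Theorem \ref{thma}, $NE_\kappa$ is $m$-reduced and $\ell NE_\kappa\simeq1$. So any two fillers of a boundary in $NE_\kappa$ are homotopic. Such a filler is an extension of a map into $E_\kappa$ along a latching map of $C$, and can be chosen cell by cell. In degree $d<m$, there are at least $\kappa$ fillers, since a $d$-cell is attached, and there are at most $\kappa^\lambda=\kappa$. A homotopy class of fillers in the product is a product of homotopy classes, and so it has $\kappa$ elements.
\end{proof}

\begin{proof}[Proof of Theorem B]
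Suppose (i). By Lemma \ref{redtrunc} and Proposition \ref{disccover}, $\ell X$ is covered by a weak $(m,n)$-category $B$. Then $LB\simeq\ell X$ by Theorem \ref{completion}. By Theorem \ref{thma}, $NB$ is $m$-reduced and $\ell NB\simeq\ell X$. Choose an infinite $\kappa=\kappa^\lambda$ which bounds the sizes of $X$ and $NB$. Lemma \ref{stabilise} and Proposition \ref{homog} give
\[
X\times NE_\kappa\cong NB\times NE_\kappa\cong N(B\times E_\kappa),
\]
which is (ii). Next, (ii) implies (iii), because an object of $E$ gives a map $1\to NE$. Finally, (iii) implies (i) by Theorem \ref{thma}.

Idempotents split in $\Theta_n$-sets. So the idempotent completion of $\wCat_{m,n}$ is equivalent to the full subcategory of retracts of nerves. The last sentence of the theorem follows from Theorem \ref{reflect} for finite $m$, and from the cartesianness of Ara's model structure for $m=\omega$.
\end{proof}

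Thus the idempotent completion of $\wCat_{m,n}$ is cartesian closed, and depends on neither $P$ nor $C$. The same argument turns equivalences of algebras into isomorphisms.

\begin{corollary}
Weak $(m,n)$-categories $A$ and $B$ satisfy $LA\simeq LB$ if and only if $A\times E\cong B\times E$ in $\wCat_{m,n}$ for some contractible strict $m$-groupoid $E$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{stabilise} and Proposition \ref{homog} to $NA$ and $NB$. For the converse, apply $\ell N$.
\end{proof}

\section{Dimension two vs dimension three}

In this section we complete the proof of Theorem C.

\begin{theorem}\label{sharp}
Every $2$-reduced $2$-quasi-category is isomorphic to the nerve of a bicategory. For $m\geq3$, there is a non-terminal $m$-reduced $n$-quasi-category $X$ such that $X(D_j)$ is a singleton for every $j\leq n$, and which is not isomorphic to the nerve of a weak $(m,n)$-category.
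\end{theorem}
\begin{proof}
Let $Y$ be a $2$-reduced $2$-quasi-category. It is $2$-truncated, so the unit $Y\to N\Ho Y$ of \cite[\S\S6--7]{Cam} is an equivalence. By its construction, this unit is bijective in degrees $0$ and $1$. Both objects are $2$-reduced, and so it is an isomorphism by Theorem \ref{reflect}.

Let $[2]$ be the pasting diagram of two composable $1$-cells. Let $X$ be the right Kan extension of the restriction of $\Theta[2]/\partial\Theta[2]$ to degrees $\leq2$. It has two elements of shape $[2]$, one element of each other shape of degree $\leq2$, and unique fillers in degrees $\geq3$. So $X\to1$ is a hypercover, $X$ is $m$-reduced for all $m\geq3$, and every $X(D_j)$ is a singleton.

Suppose that $X\cong NA$. Then $A$ has one object, and $A\to1$ is a cover because $LA\simeq1$. If $A$ is not terminal, let $j\geq1$ be least such that $A$ has two $j$-cells. These are parallel. Since $CD_1$ has a generator of dimension $j$, there are at least two maps $CD_1\to A$, contrary to $X(D_1)$ being a singleton. So $A$ is terminal. But then $NA$ is terminal, which $X$ is not.
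\end{proof}

\begin{remark}\label{nogo}
Let $n\geq3$, and let $\mathcal W$ be any category of globular weak $n$-categories in which a morphism that is bijective on cells is invertible, as is the case in $\Bicat$. Then there is no fully faithful functor $\mathcal W\to\nqcat$ which preserves underlying globular sets and has a left adjoint whose unit is an equivalence at all $n$-truncated objects. For, by Theorem \ref{smallest}, its essential image would contain the map $X\to1$ of Theorem \ref{sharp}.
\end{remark}

\subsection{Some strict $3$-categories}
For a finite group $H$, let $A_H$ be the following strict $3$-category. Its objects and $1$-cells are those of the poset $\{0<1<2\}$. The $2$-cells on the $1$-cell $0\to2$ form the group $H$, and all other $2$-cells are identities. There is exactly one $3$-cell between any two parallel $2$-cells.

Consider the trihomomorphisms $A_H\to A_K$ which are the identity on objects and preserve identity $2$-cells. Their $3$-cell data exist uniquely, and all axioms hold automatically. So such a trihomomorphism is a pair $(f,\chi)$, where $f\colon H\to K$ is an arbitrary \emph{function} with $f(1)=1$, and $\chi\in K^r$ lists the $2$-cell components of the composition constraint. With the definition of \cite{GPS} we have $r=3$, or $r=1$ for normal trihomomorphisms. These numbers are doubled if the constraint is an adjoint equivalence, as in \cite{Gur}. All that matters is that $r\geq1$.

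\begin{theorem}\label{trihom}
There is no category with objects $A_1$, $A_{\ZZ/2}$, and $A_{\ZZ/3}$, whose morphisms are all the trihomomorphisms \textup{(}or all the normal ones\textup{)}, in which composites act on cells by composition and precomposition with a strict $3$-functor is given by restriction.
\end{theorem}
\begin{proof}
Suppose that there is one. The pairs $(f,\chi)$ are closed under composition. Identify $\chi\in H^r$ with the corresponding morphism $A_1\to A_H$, and let $i\colon A_1\to A_H$ be the strict inclusion. Then $(f,\chi)\circ i=\chi$. So a pair is determined by its action on cells and its composite with $i$.

Put $\bar f=(f,1)$ and $t_\chi=(\mathrm{id},\chi)$. Comparing actions on cells and composites with $i$, we find that
\[
\bar g\bar f=\overline{gf}\qquad\text{and}\qquad\bar f\,t_\chi=t_{\bar f\chi}\,\bar f.
\]
The strict identity $t_i$ is a right unit, and hence is the identity morphism. If $f$ is constant, then $\bar f$ factors through $A_1$, whose only endomorphism of the kind considered is the identity. So $\bar f\chi=i$ for all $\chi$ in that case.

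Let $e_1,e_2\colon\ZZ/2\to\ZZ/3$ be the two injective pointed functions. Let $p_1,p_2\colon\ZZ/3\to\ZZ/2$ be the pointed functions such that $p_je_k$ is the identity for $j=k$ and is constant otherwise. Given $\chi_1,\chi_2\in(\ZZ/2)^r$, put
\[
z=t_{\bar e_1\chi_1}\,\bar e_2\,\chi_2\in(\ZZ/3)^r.
\]
Then $\bar p_1z=t_{\chi_1}i=\chi_1$ and $\bar p_2z=t_i\chi_2=\chi_2$. So $(\chi_1,\chi_2)\mapsto z$ is injective, and $4^r\leq3^r$. This is false.
\end{proof}

\section{A Quillen equivalence}\label{quillensec}

Finally, we record that the remaining statements of Campbell's theorem hold for the same nerve. Let $m=n$, and let $\mathbf M$ be the locally finitely presentable category of weak $n$-categories and strict morphisms. Let $\tau_n$ be the left adjoint of $N\colon\mathbf M\to[\Theta_n^{\mathrm{op}},\Set]$. The model structure for $n$-truncated $n$-quasi-categories \cite{Bri} has the monomorphisms as cofibrations, and the maps inverted by $t_n\ell$ as weak equivalences.

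\begin{theorem}
There is a model structure on $\mathbf M$ whose weak equivalences are the maps inverted by $L$ and whose trivial fibrations are the covers. The adjunction $\tau_n\dashv N$ is a Quillen equivalence between it and the model structure for $n$-truncated $n$-quasi-categories. For a strict $n$-category $A$, the map $N_sA\to NA$ from the strict nerve, induced by $\varepsilon$, is a weak equivalence in Ara's model structure.
\end{theorem}
\begin{proof}
The $(n,n)$-categories lie in $\Alg^n(P)$. So, by Theorem \ref{completion} and Corollary \ref{attach}, the functor $L\colon\mathbf M\to\Cat_{(n,n)}$ inverts covers, and preserves filtered colimits and pushouts along cell complexes. The maps it inverts therefore form an accessible class, and the cofibrations among them are closed under pushout and transfinite composition. Smith's theorem \cite[Theorem 1.7]{Beke} gives the model structure.

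By Lemma \ref{taumap} and Corollary \ref{attach}, $\tau_n$ sends monomorphisms to cell complexes, $\tau_nK$ is the reflection of $\tau K$ into $\Alg^n(P)$, and $L\tau_n\simeq t_n\ell$. So $\tau_n$ is left Quillen, and the composite $L\tau_n$ induces an equivalence of homotopy categories. It suffices to show that, on homotopy categories, $\tau_n$ is essentially surjective and $L$ is faithful.

Given $A$, choose $K$ with $L\tau_nK\simeq LA$. The map $\tau_nK\to LA$ lifts along the cover $A\to LA$ to a weak equivalence $\tau_nK\to A$. Next, let $f,g\colon B\to A$ satisfy $Lf\simeq Lg$, with $B$ cofibrant. Factor the codiagonal as a cell complex $B\sqcup B\to B'$ followed by a cover. The composite of $(f,g)$ with $A\to LA$ extends to $B'$, and this extension lifts to a homotopy from $f$ to $g$.

If $A$ is strict, then $A\to\ell N_sA$ is a cover by (F2), and so $LA\simeq\ell N_sA$. The composite $N_sA\to NA\to LA$ is then the completion map. Since $\ell NA\simeq LA$, the functor $\ell$ inverts $N_sA\to NA$.
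\end{proof}

\end{document}
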